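# Yamabe stability optimizers: generic existence, non-existence, and exact constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, König, Ratzkin and Wei proved that the best constant in the stability inequality for the Yamabe problem is attained if it lies strictly below a local threshold and a bubble threshold. We remove the local hypothesis on an open dense set of conformal classes on every closed manifold. In dimensions $n\ge6$ this gives generic existence of optimizers with no further assumption. We also show that neither hypothesis can be dropped in general. In particular, generic existence is false in dimensions 3 and 4, where we compute the best constant exactly on an open set of conformal classes.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$. Put $p=\frac{2n}{n-2}$, $\kappa=\frac{n-2}{4(n-1)}$ and
$$L_g=-\Delta_g+\kappa R_g,\qquad E_g[u]=\int uL_gu\,dv_g,\qquad Y=Y(g)=\inf_{u\ne0} \frac{E_g[u]}{\|u\|_p^2}.$$
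Let $Y_\circ$ be the Yamabe constant of the round sphere. Let $\mathcal P(M)$ be the set of smooth metrics with $0<Y<Y_\circ$, with the $C^\infty$ topology.

For $g\in\mathcal P(M)$, let $\mathscr O$ be the cone of positive minimizers, $\mathscr O_1=\{h\in\mathscr O:\|h\|_p=1\}$, and $d(u)^2=\inf_{h\in\mathscr O}E[u-h]$. Call $u\in H^1(M)$ *admissible* if $u\ge0$ and $u\notin\mathscr O\cup\{0\}$. For $\gamma\ge2$ set
$$\mathcal S_\gamma(u)=\frac{E[u]^{(\gamma-2)/2}\,(E[u]-Y\|u\|_p^2)}{d(u)^\gamma},\qquad c_\gamma=\inf_{u\text{ admissible}}\mathcal S_\gamma(u).$$
Let $c_\gamma^{\rm loc}$ be the infimum of $\liminf\mathcal S_\gamma(u_j)$ over admissible sequences converging to a point of $\mathscr O$. Let $c^{\rm bub}=1-Y/Y_\circ$. All these constants are conformally invariant.

### Known results

Engelstein, Neumayer and Spolaor [ENS] proved that
$$\gamma_0:=\inf\{\gamma\ge2:c_\gamma>0\}$$
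is finite, and that $c_2>0$ generically. On the round sphere, König [K1, K2] proved that the Bianchi–Egnell constant [BE] is attained.

For general closed manifolds, the best results I know are those of Andrade, König, Ratzkin and Wei [AKRW]:

1. One always has $c_\gamma\le c^{\rm bub}$. If $c_\gamma<c_\gamma^{\rm loc}$ and $c_\gamma<c^{\rm bub}$, then $c_\gamma$ is attained.
2. If $n\ge6$ and $g$ is not locally conformally flat (LCF), then $c_\gamma<c^{\rm bub}$ for every $\gamma\ge2$.
3. In the remaining cases, $c_\gamma<c^{\rm bub}$ under a "mass dominance" condition.

Their method in item 3 leads to the condition $\mathfrak m_x>\frac\gamma2(Y_\circ-Y)\max_{h\in\mathscr O_1}(h(x)/Y)^2$ on the Green function mass at some point $x$. The dimensional constants printed in [AKRW] differ from this, apparently through a normalization slip. Item 3 is not used below.

The inequality $c_\gamma<c_\gamma^{\rm loc}$ remains a hypothesis in every existence statement of [AKRW]. They announce a companion paper on products of a circle with a round sphere. In related problems, attainment is known on hyperbolic space [LSW], and non-attainment is known for some one-dimensional fractional inequalities [PWW].

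### New results

**Theorem A (generic existence).** For every $M$ there is an open, dense, conformally invariant set $\mathcal G\subset\mathcal P(M)$ on which $0<c_\gamma<c_\gamma^{\rm loc}$ for all $\gamma\ge2$. For $g\in\mathcal G$ the following hold.

* (a) If $n\ge6$, then $c_\gamma$ is attained for every $\gamma\ge2$, and $L^p$-normalized minimizing sequences are precompact in $H^1$.
* (b) In any dimension, $c_2$ is attained if $\lambda(g)+Y\le(p-1)Y_\circ$. Here $\lambda(g)=\min_{h\in\mathscr O_1}\lambda_1(h^{p-2}g)$, and $\lambda_1$ is the first positive Laplace eigenvalue.

**Theorem B (all metrics).** For $g\in\mathcal P(M)$ let $\gamma_*=\inf\{\gamma\ge2:c_\gamma=c^{\rm bub}\}\in[\gamma_0,\infty]$. Then $c_\gamma$ is attained for $\gamma_0<\gamma<\gamma_*$. It is not attained for $\gamma<\gamma_0$, where it is $0$, nor for $\gamma>\gamma_*$, where it is $1-Y/Y_\circ$. Moreover,
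$$\gamma_*=\infty\iff n\ge6\text{ and }g\text{ is not LCF}.$$

Thus (a) fails for *every* metric when $n\le5$. In dimensions 3 and 4, generic existence fails even for $\gamma=2$.

**Theorem C (the bubble hypothesis is needed).** Let $n\in\{3,4\}$. There is an open subset of $\mathcal P(\mathbb S^n)$, with the round metric in its closure, on which
$$c_\gamma=1-Y/Y_\circ\quad\text{for all }\gamma\ge2$$
and no $c_\gamma$ is attained. For $n=3$ it contains the Berger spheres with Hopf fibres scaled by $\varsigma\neq1$ close to $1$. For these, $c_\gamma=1-\frac13\varsigma^{2/3}(4-\varsigma^2)$.

**Theorem D (the local hypothesis is needed).** For every $n\ge4$ there are non-LCF metrics on $\mathbb S^1\times\mathbb S^{n-1}$ for which $0<c_2=c_2^{\rm loc}<c^{\rm bub}$ and $c_2$ is not attained.

So "generic" in Theorem A(a) cannot be replaced by "non-LCF". I do not decide whether $c_2$ is generically attained when $n=5$.

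## 2. Compactness and the local constant

For $u\ge0$, minimizing over multiples of each $h\in\mathscr O_1$ gives, as in [AKRW],
$$d(u)^2=E[u]-Y\mathsf m(u),\qquad \mathsf m(u)=\max_{h\in\mathscr O_1}\Big(\int h^{p-1}u\Big)^2 .$$
For admissible $u$, the number $\sigma=d(u)/E[u]^{1/2}$ therefore lies in $(0,1)$, and
$$\mathcal S_\gamma(u)=\sigma^{-\gamma}\big(1-Y\|u\|_p^2/E[u]\big).\tag{1}$$
Thus $\mathcal S_\gamma(u)$ is strictly increasing in $\gamma$. Since $\mathcal S_\gamma\ge c_{\gamma'}\sigma^{\gamma'-\gamma}$, we also have
$$c_\gamma^{\rm loc}=\infty\quad\text{for }\gamma>\gamma_0.\tag{2}$$

Suppose $u_j\rightharpoonup u$ in $H^1$ and $\|u_j\|_p=1$. Along a subsequence, let $X=\lim E[u_j-u]$ and $T=\lim\|u_j-u\|_p^2$. The Brezis–Lieb lemma and Aubin's almost sharp Sobolev inequality [LP, Theorem 2.3] give
$$E[u_j]\to E[u]+X,\qquad X\ge Y_\circ T,\qquad 1=(\|u\|_p^p+T^{p/2})^{2/p}\le\|u\|_p^2+T.\tag{3}$$
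The last inequality is strict unless $u=0$ or $T=0$.

We use the following standard fact.

**(K)** If $g_j\to g$ in $\mathcal P(M)$, then $Y(g_j)\to Y(g)$, and any $h_j\in\mathscr O_1(g_j)$ subconverge smoothly to an element of $\mathscr O_1(g)$.

Indeed, $(h_j)$ is minimizing for $Y(g)$, so it subconverges strongly by (3). The Brezis–Kato argument and Schauder estimates make the convergence smooth.

For completeness, here is a short proof of the criterion of [AKRW].

**Lemma 1.** If $c_\gamma<c^{\rm bub}$, normalized minimizing sequences are precompact in $H^1$. If also $c_\gamma<c_\gamma^{\rm loc}$, then $c_\gamma$ is attained.

*Proof.* Such a sequence is bounded by (1), so we may assume (3). Compactness of $\mathscr O_1$ gives $d(u_j)^2\to d(u)^2+X$. The function $\Theta(A,B)=A^{\gamma/2}B^{1-\gamma/2}$ is convex and 1-homogeneous, hence subadditive. Therefore
$$E[u]+X-Y=c_\gamma\Theta\big(d(u)^2+X,E[u]+X\big)\le E[u]-Y\|u\|_p^2+c_\gamma X.$$
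By (3), $(1-c_\gamma)X\le YT\le (Y/Y_\circ)X$, so $X=0$. The second hypothesis excludes $u\in\mathscr O$. ∎

Put
$$\ell(g)=1-\frac{(p-1)Y}{\lambda(g)+Y}.$$
The use of the cubic term in the next lemma is König's idea [K1].

**Lemma 2.** (a) Let $g_j\to g$ in $\mathcal P(M)$. If $u_j$ is admissible for $g_j$, $\|u_j\|_p=1$ and $d_{g_j}(u_j)\to0$, then $\liminf\mathcal S_{2,g_j}(u_j)\ge\ell(g)$.

(b) Suppose $\mathscr O_1$ is finite. Then $c_2^{\rm loc}=\ell(g)$. If moreover each metric $h^{p-2}g$, $h\in\mathscr O_1$, has a first eigenfunction $\phi$ with $\int\phi^3\ne0$, then $c_2<\ell(g)$.

*Proof.* (a) Change $g_j$ conformally so that a minimizer realizing $\mathsf m(u_j)$ is the constant $1$. By (K), these metrics subconverge. After scaling, $u_j=1+v_j$ with $\int v_j=0$ and $v_j\to0$ in $H^1$. We have
$$\|1+v_j\|_p^2=1+(p-1)\int v_j^2+o(\|v_j\|_p^2).$$
Hence $\mathcal S_2(u_j)=1-(p-1)Y\int v_j^2/E[v_j]+o(1)\ge\ell(g)+o(1)$.

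(b) Arrange that $h=1$ realizes $\lambda(g)$, and let $\phi$ be a first eigenfunction with $\int\phi^2=1$. Since $\mathscr O_1$ is finite, $d(1+s\phi)^2=s^2E[\phi]$ for small $s$. Expanding,
$$\mathcal S_2(1+s\phi)=\ell(g)-\frac{(p-1)(p-2)Y}{3(\lambda(g)+Y)}\,s\int\phi^3+O(s^2).$$
Together with (a), this proves both claims. ∎

## 3. Proof of Theorem A

A superscript $\circ$ denotes the trace-free part, and $\odot$ the symmetric product. We identify symmetric 2-tensors with endomorphisms. If $k$ is trace-free, the metric $ge^{sk}$ has the same volume form as $g$. The derivative of its scalar curvature at $s=0$ is
$$R'(k)=\operatorname{div}\operatorname{div}k-\langle \mathrm{Ric},k\rangle .$$

We first exclude an overdetermined system by counting jets, in the spirit of [BCS].

**Lemma 3.** There is a residual, hence dense, set $\mathcal R$ of metrics on $M$ with the following property. Let $g\in\mathcal R$, and let $\hat g=e^{2w}g$ have constant scalar curvature $R$ on an open set $\Omega$. Suppose that $\lambda\in\mathbb R$ and $f,\phi,\psi\in C^\infty(\Omega)$ satisfy, with respect to $\hat g$,
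$$(-\Delta-\lambda)\phi=0,\qquad(-\Delta-\lambda)\psi=\phi^2,\qquad(\nabla^2f-f\,\mathrm{Ric}-d\phi\odot d\psi)^\circ=0.\tag{4}$$
Then $f\equiv0$.

*Proof.* Fix $x\in M$ and a chart at $x$. Suppose (4) holds near $x$ with $f(x)\ne0$. Then
$$\mathrm{Ric}=\tfrac Rn\hat g+f^{-1}(\nabla^2f-d\phi\odot d\psi)^\circ .$$
In $\hat g$-harmonic coordinates centred at $x$, the vector $Z=(\hat g_{ij},\phi,\psi)$ thus solves
$$\hat g^{ab}\partial_a\partial_bZ=\mathcal F(Z,\partial Z,f,\partial f,\partial^2f,R,\lambda),$$
where $\mathcal F$ is a universal smooth function.

Solve for $\partial_n^2Z$ and differentiate repeatedly. This shows that the $m$-jet of $Z$ at $0$ is a universal smooth function of $R$, $\lambda$, the $m$-jet of $f$, and the derivatives $\partial^\alpha Z(0)$ with $|\alpha|\le m$ and $\alpha_n\le1$. There are $O(m^{n-1})$ of the latter.

The $m$-jet of $g$ in the fixed chart is a smooth function of these data, the $m$-jet of $w$, and the $(m+1)$-jet of the coordinate change. The total number of parameters is
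$$(n+2)\frac{m^n}{n!}+O(m^{n-1}).$$
The space of $m$-jets of metrics has dimension $\frac{n(n+1)}2\frac{m^n}{n!}+O(m^{n-1})$, and $n+2<\frac{n(n+1)}2$ for $n\ge3$. So for large $m$, the jets that occur lie in a $\sigma$-compact null set, which is meagre.

The map from metrics to their $m$-jets at $x$ is continuous and open. The corresponding metrics therefore form a meagre set. Remove these sets for all $x$ in a countable dense subset of $M$. ∎

Taking $\hat g$ flat, $f=1$ and $\phi=\psi=0$ shows that no metric in $\mathcal R$ is LCF. Hence the non-LCF metrics form an open dense set.

Let $\mathscr K(g)$ be the set of minimizers scaled so that $L_gu=u^{p-1}$. Call a solution *nondegenerate* if $L_g-(p-1)u^{p-2}$ is invertible. After the conformal change that makes $u=1$, this operator is $-\Delta-(p-2)$. For a minimizer, $\lambda_1\ge p-2$ in this metric. So if all minimizers are nondegenerate, then $\mathscr O_1$ is finite and $\ell(g)>0$. In that case $c_2>0$, since otherwise Lemmas 1 and 2 would give an admissible $u$ with $\mathcal S_2(u)=0$.

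**Step 1: metrics whose minimizers are all nondegenerate are dense.** Compare [ENS]. Let $g\in\mathcal R\cap\mathcal P(M)$ and $u\in\mathscr K(g)$. In the conformal frame where $u=1$, the linearization of $(k,u)\mapsto L_{ge^k}u-u^{p-1}$ is
$$(k,v)\mapsto\kappa R'(k)+(-\Delta-(p-2))v.$$
An element $f$ of the cokernel is smooth and satisfies $(\nabla^2f-f\,\mathrm{Ric})^\circ=0$. Lemma 3 with $\phi=\psi=0$ gives $f=0$.

Since $\mathscr K(g)$ is compact, we can choose finitely many trace-free $k_1,\dots,k_N$ with the following property. With $g_s=ge^{\sum s_ik_i}$, the map
$$\mathbb R^N\times C^{2,\alpha}\ni(s,u)\mapsto L_{g_s}u-u^{p-1}\in C^{\alpha}$$
is a submersion near $\{0\}\times\mathscr K(g)$. Its zero set there is an $N$-manifold. By Sard's theorem, the projection of this manifold to $\mathbb R^N$ has regular values $s$ arbitrarily close to $0$. By (K), all minimizers of $g_s$ are nondegenerate for such small $s$.

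**Step 2: the cubic condition.** Let $\mathcal V\subset\mathcal P(M)$ be open and nonempty. By Step 1, (K) and the implicit function theorem, we may shrink $\mathcal V$ so that
$$\mathscr K(g)\subset\{u_1(g),\dots,u_q(g)\}\qquad(g\in\mathcal V),$$
where the $u_i$ are smooth branches of nondegenerate positive solutions.

The multiplicity of $\lambda_1(u_i(g)^{p-2}g)$ is upper semicontinuous. Shrinking $\mathcal V$ again, we may assume that it is constant for each $i$. The first eigenspaces $V_i(g)$ then vary smoothly. Consequently the set $\mathcal V_i$ of $g\in\mathcal V$ for which $\phi\mapsto\int\phi^3$ does not vanish identically on $V_i(g)$ is open. We claim that it is dense in $\mathcal V$.

If not, the cubic form vanishes for all metrics near some $g\in\mathcal R\cap\mathcal V$. Change $g$ conformally so that $u_i(g)=1$. Fix $0\ne\phi\in V_i(g)$, with eigenvalue $\lambda$. By polarization, $\phi^2\perp V_i(g)$. So there is $\psi\perp V_i(g)$ with $(-\Delta-\lambda)\psi=\phi^2$.

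Let $k$ be trace-free, $g_s=ge^{sk}$ and $u_s=u_i(g_s)$. Extend $\phi$ to a smooth family $\phi_s\in V_i(g_s)$, and put $\chi_s=u_s\phi_s$. Conformal covariance gives
$$L_{g_s}\chi_s=(1+\lambda_s)u_s^{p-2}\chi_s,\qquad\int\chi_s^3u_s^{p-3}\,dv_g=0.$$
Differentiating the equations for $u_s$ and $\chi_s$ at $s=0$ yields
$$(-\Delta-(p-2))\dot u=-\kappa R'(k),$$
$$(-\Delta-\lambda)\dot\chi=-\operatorname{div}(k\nabla\phi)-\kappa R'(k)\phi+\dot\lambda\phi+(p-2)(1+\lambda)\dot u\,\phi .$$
Pair the second equation with $\psi$, and use the first to eliminate $\dot u$. We get
$$0=\int\phi^2\dot\chi+\tfrac{p-3}3\int\phi^3\dot u=\int k(\nabla\phi,\nabla\psi)-\int fR'(k),$$
where
$$f=\kappa\phi\psi+\kappa(-\Delta-(p-2))^{-1}\Big[(p-2)(1+\lambda)\phi\psi+\tfrac{p-3}3\phi^3\Big]$$
does not depend on $k$. Since $k$ is arbitrary, (4) holds.

Lemma 3 gives $f=0$, so $d\phi\odot d\psi$ is a multiple of $g$. It has rank at most $2<n$, so it vanishes. On a ball where $d\phi\ne0$, the function $\psi$ is therefore constant. Then $\phi^2=-\lambda\psi$ is constant on that ball, a contradiction. This proves the claim.

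**Conclusion.** Let $\mathcal G$ be the interior of the set of non-LCF $g\in\mathcal P(M)$ for which $\mathscr O_1$ is finite and $0<c_2<\ell(g)$. This set is conformally invariant. By Lemma 2(b), it contains the non-LCF metrics in $\bigcap_i\mathcal V_i$. Since $\mathcal V$ was arbitrary, $\mathcal G$ is dense.

On $\mathcal G$ we have $0<c_\gamma<c_\gamma^{\rm loc}$, by Lemma 2 for $\gamma=2$ and by (1) and (2) for $\gamma>2$. Part (a) follows from Lemma 1 and item 2 of the introduction. The hypothesis of (b) says that $\ell(g)\le c^{\rm bub}$, so Lemma 1 applies there as well. ∎

## 4. Perturbing the metric around a bubble

In Sections 4–6 we divide all volume measures by $|\mathbb S^n|$. This leaves $\mathcal S_\gamma$ unchanged and turns $Y_\circ$ into $S=\frac{n(n-2)}4$. Put $a=\frac{n-2}2$ and
$$D(g,u)=E_g[u]-S\|u\|_{L^p(g)}^2 .$$
This functional is invariant under diffeomorphisms, and $D(\Lambda^{p-2}g,u)=D(g,\Lambda u)$.

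On the round sphere $(\mathbb S^n,g_0)$ write $\|v\|^2=E_{g_0}[v]$ and $\bar u=\int u$. The *bubbles*
$$U=U_{\xi,t}(x)=(\cosh t-x\cdot\xi\,\sinh t)^{-a},\qquad\xi\in\mathbb S^n,\ t\ge0,$$
satisfy $\|U\|_p=1$. Each pair $(g_0,U)$ is a critical point of $D$ in both variables. Indeed, the invariances carry it to $(g_0,1)$, and $g_0$ is Einstein.

Let $Q_U$ be half the Hessian of $D(g_0,\cdot)$ at $U$. We use the analysis of Lions and Bianchi–Egnell [L, BE] in the following form. If $u_j\ge0$, $\|u_j\|_p\to1$ and $D(g_0,u_j)\to0$, then $u_j=\alpha_j(U_j+v_j)$ with bubbles $U_j$, $\alpha_j\to1$, $\|v_j\|\to0$, and
$$D(g_0,U_j+v_j)=Q_{U_j}(v_j)+o(\|v_j\|^2),\qquad Q_{U_j}(v_j)\ge\tfrac4{n+4}\|v_j\|^2.\tag{5}$$
Also, if $\|U_{\xi,t}-U_{\xi',t'}\|_p\to0$ and $t'\to\infty$, then $t-t'\to0$ and $\operatorname{dist}(\xi,\xi')=o(e^{-t})$. This follows by rescaling.

For trace-free $k$, expand $E_{g_0e^k}=E_{g_0}+E^1_k+E^2_k+\cdots$ by homogeneity in $k$. Criticality gives $E_k^1[U]=0$. Half the Hessian of $D$ at $(g_0,U)$ is
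$$\mathcal H_U(k,v)=Q_U(v)+2E^1_k(U,v)+E^2_k[U].$$
The orbit of $(g_0,U)$ under diffeomorphisms and conformal changes consists of critical points. Its tangent vectors therefore lie in the kernel of the Hessian. Hence, for every vector field $\mathcal X$,
$$\inf_v\mathcal H_U\big(k+(\mathcal L_{\mathcal X}g_0)^\circ,v\big)=\inf_v\mathcal H_U(k,v).\tag{6}$$

**Lemma 4.** Let $n\le5$, $x_0\in\mathbb S^n$, $r=\operatorname{dist}(\cdot,x_0)$, $0<r_0\le\pi$ and $0<\theta\le1$. Let $k$ be trace-free and supported in $\{r\le r_0\}$, with $|\nabla^ik|\le\theta r_0^{-2}r^{2-i}$ for $i=0,1,2$. Let $U=U_{\xi,t}$ with $\operatorname{dist}(\xi,x_0)\le e^{-t}$, and put $\omega=(e^{-t}/r_0)^a$. Then, with $C=C(n)$,
$$|E^1_k(U,v)|\le C\theta\omega\|v\|,\qquad|E^2_k[U]|\le C\theta^2\omega^2,$$
$$\big|(E_{g_0e^k}-E_{g_0})[U+v]-2E^1_k(U,v)-E^2_k[U]\big|\le C\theta\,(\theta^2\omega^2+\|v\|^2).$$

*Proof.* For $i=1,2,3$, let $B$ be either $E_k^i$ or the remainder of the expansion starting at order $i$. Then $B[u]=\int A(\nabla u,\nabla u)+Vu^2$, where $A$ and $V$ are supported in $\{r\le r_0\}$ and
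$$|A|+r^2|V|\le C(\theta r^2/r_0^2)^i.$$
We have $|\nabla U|+U/r\le Ce^{-at}r^{1-n}$. Since $n\le5$,
$$\int_{r\le r_0}(r/r_0)^4\big(|\nabla U|+U/r\big)^2\le Ce^{-2at}r_0^{-4}\int_0^{r_0}r^{5-n}\,dr\le C\omega^2 .$$
Now use Hardy's inequality $\|v/r\|_2\le C\|v\|$ and Cauchy–Schwarz. They give $|B[v]|\le C\theta^i\|v\|^2$ and $|B(U,v)|\le C\theta^i\omega\|v\|$. For $i\ge2$ we also get $|B[U]|\le C\theta^i\omega^2$. Together with $E_k^1[U]=0$, these bounds prove the lemma. ∎

## 5. Proof of Theorem B

**Proposition 5.** Let $Y(g)>0$, and assume that $n\le5$ or that $g$ is LCF. Then there is $A$ such that
$$S\|u\|_p^2\le E_g[u]+A\|u\|_1^2\qquad\text{for all }u\in H^1(M).$$

*Proof.* The LCF case is a theorem of Li and Ricciardi [LR, Theorem 0.2]. Let $n\le5$, and suppose there are $u_j\ge0$ with
$$\|u_j\|_p=1,\qquad D(g,u_j)<-j\|u_j\|_1^2.$$
Then $u_j\rightharpoonup0$, and $E[u_j]\to S$ by (3). By concentration-compactness [L], along a subsequence $u_j^p$ and $|\nabla u_j|^2$ concentrate at one point. In a chart there, a cutoff of $u_j$ is minimizing for the Euclidean Sobolev inequality. So $u_j$ is $H^1$-asymptotic to a single concentrating bubble, whose centre we call $x_j$.

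Identify $B_{r_0}(x_j)$ with $B_{r_0}(x_0)\subset\mathbb S^n$ by normal coordinates. There $g=\Lambda^{p-2}g_0e^k$, where $k$ is trace-free, and $k$ and $\Lambda-1$ vanish to second order at $x_0$, uniformly in $j$. Cut off $k$ between the radii $r_0/2$ and $r_0$. Then Lemma 4 applies with $\theta=Cr_0^2$.

Choose smooth radial $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, where $\chi\ge0$ equals $1$ on $B_{r_0/4}$ and is supported in $B_{r_0/2}$. Then $\|\Lambda\chi u_j-U_{x_0,t_j}\|\to0$ for some $t_j\to\infty$. Write $\Lambda\chi u_j=\alpha_j(U_j+v_j)$ as in (5). For large $j$, the bubble $U_j$ satisfies the hypothesis of Lemma 4.

On $B_{r_0}\setminus B_{r_0/2}$ we have $v_j=-U_j$. The Sobolev inequality then gives $\omega\le C\|v_j\|$ for large $j$, with $C$ independent of $r_0$. So (5) and Lemma 4 yield
$$D(g,\chi u_j)\ge\big(\tfrac4{n+4}-Cr_0^2-o(1)\big)\|v_j\|^2 .$$

Fix $r_0$ small, and let $\Omega_j=M\setminus B_{r_0/4}(x_j)$. Then
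$$\|\chi u_j\|_{H^1(\Omega_j)}\le C(\omega+\|v_j\|)\le C\|v_j\|.$$
Since $E$ is coercive, it follows that
$$D(g,\chi u_j)+E[\tilde\chi u_j]\ge c\|u_j\|^2_{H^1(\Omega_j)}.$$
We also have
$$E[u_j]=E[\chi u_j]+E[\tilde\chi u_j]-\int(|\nabla\chi|^2+|\nabla\tilde\chi|^2)u_j^2,$$
$$\|u_j\|_p^2-\|\chi u_j\|_p^2\le C\int_{\Omega_j}u_j^p=o(1)\|u_j\|_{H^1(\Omega_j)}^2.$$
Combine these three facts, and interpolate on the uniformly smooth domains $\Omega_j$:
$$D(g,u_j)\ge\tfrac c2\|u_j\|^2_{H^1(\Omega_j)}-C\|u_j\|^2_{L^2(\Omega_j)}\ge-C'\|u_j\|_1^2.$$
This is a contradiction for large $j$. ∎

*Proof of Theorem B.* For $\gamma_0<\gamma<\gamma_*$, apply (2) and Lemma 1. For $\gamma<\gamma_0$ we have $\mathcal S_\gamma>0=c_\gamma$. For $\gamma>\gamma_*$, strict monotonicity in $\gamma$ gives $\mathcal S_\gamma(u)>c^{\rm bub}\ge c_\gamma$ for every admissible $u$.

If $n\ge6$ and $g$ is not LCF, then $\gamma_*=\infty$ by item 2 of the introduction.

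In all other cases Proposition 5 applies. For $u\ge0$ we have $\|u\|_1^2\le CY\mathsf m(u)=C(1-\sigma^2)E[u]$. Hence, for some $K\ge1$,
$$1-Y\|u\|_p^2/E[u]\ge c^{\rm bub}\big(1-K(1-\sigma^2)\big).$$
If $K(1-\sigma^2)\le\frac12$, the last factor is at least $e^{-2K(1-\sigma^2)}\ge\sigma^{4K}$. Then $\mathcal S_\gamma(u)\ge c^{\rm bub}$ for $\gamma\ge4K$, by (1).

Otherwise $\sigma^2\le1-\frac1{2K}$. Fix $\gamma'>\gamma_0$. Then $\mathcal S_\gamma(u)\ge c_{\gamma'}\sigma^{\gamma'-\gamma}\ge c^{\rm bub}$ for all large $\gamma$, uniformly in $u$. Thus $\gamma_*<\infty$. ∎

## 6. Proof of Theorem C

We compare the second-order change of the energy near a bubble with the bubble's overlap with the constants. Reductions of this kind, and perturbations built from Weyl tensors, appear in [AM] and [Br].

### 6.1 The metrics

For any $n\ge3$, let $W\ne0$ be an algebraic Weyl tensor on $\mathbb R^{n+1}$, and put $H(x)=W(\cdot,x,\cdot,x)$. This is a trace-free, divergence-free, antipodally invariant tensor on $\mathbb S^n$. Normalize it by $\int|H|^2=\frac{n-1}n$.

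The Euclidean components of $H$ are harmonic quadratic polynomials. By the Gauss formula, $\int(|\nabla H|^2+2|H|^2)=2(n+1)\int|H|^2$. The second variation formula [Be, 4.60] then gives $R_{g_0e^{\delta H}}=n(n-1)+\delta^2R_2+O(\delta^3)$, with
$$\kappa\int R_2=-\frac\kappa4\int(|\nabla H|^2+2|H|^2)=-\beta,\qquad\beta=\frac{(n-2)(n+1)}{8n}.$$

The operator $-\Delta-n$ is invertible on even functions. By the implicit function theorem, a conformal factor $1+O(\delta^2)$ makes the scalar curvature of $g_0e^{\delta H}$ constant. Rescale and apply Moser's theorem on volume forms. We obtain a smooth curve of constant scalar curvature metrics with
$$g_\delta=g_0+\delta H+O(\delta^2),\qquad dv_{g_\delta}=dv_{g_0},\qquad Y_\delta:=\kappa R_{g_\delta}=S-\beta\delta^2+O(\delta^3).\tag{7}$$
The last expansion holds because $Y_\delta-S=D(g_\delta,1)$ and $\mathcal H_1(H,0)=-\beta$.

For the rest of this section, choose $W$ as follows.

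* For $n=3$, take a multiple of the Weyl tensor of $\mathbb{CP}^2$, which is $U(2)$-invariant. Then $H=\eta\otimes\eta-\frac13g_0$, where $\eta$ is the Hopf 1-form. We take $g_\delta=g_0e^{\delta H}$. These are the volume-normalized Berger metrics with $\varsigma^2=e^\delta$.
* For $n=4$, take a multiple of the Weyl tensor of $SU(3)/SO(3)$. It is nonzero because this Einstein space does not have constant curvature. It is invariant under $SO(3)$ acting on $\mathbb R^5$, the space of trace-free symmetric $3\times3$ matrices.

Neither group has a nonzero invariant spherical harmonic of degree 2 or 4. Indeed, $U(2)$ is transitive on $\mathbb S^3$, and the $SO(3)$-invariant polynomials are generated by $\operatorname{tr}x^2$ and $\operatorname{tr}x^3$.

It follows that $|H|^2$, $R_2$ and $\operatorname{div}\operatorname{div}(H^2)^\circ$ are **constant**. To see this, note that each depends linearly and $O(n+1)$-equivariantly on $W\otimes W$. A plane rotation acts on $(\Lambda^2\mathbb R^{n+1})^{\otimes4}$ with weights at most 4, and $-I$ acts trivially. The irreducible space of harmonics of degree $j$ contains the weight $j$. So only degrees $0,2,4$ can occur, and invariance removes the last two.

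### 6.2 The reduced energy

Put $\Phi(t)=\int U_{\xi,t}$. Then
$$\Phi\asymp e^{-at},\qquad 1-\Phi^2=\|U-\bar U\|^2/S\asymp\tanh^2t.$$

**Lemma 6.** We have $\inf_v\mathcal H_U(H,v)=-\beta F(t)$, where for some $c_0\in(0,1)$ and all $t\ge0$,
$$F\le\Phi^2-c_0\Phi^2(1-\Phi^2).\tag{8}$$

*Proof.* Write $\mathsf c=\cosh t$, $\mathsf s=\sinh t$, $x=(x_1,x')$ with $x_1=x\cdot\xi$, and $\rho=\mathsf c-\mathsf sx_1$. The Möbius map $y=(\mathsf cx_1-\mathsf s,\,x')/\rho$ satisfies $dy=\rho^{-n}dx$ and $1/\rho=\mathsf c+\mathsf sy_1$. Define
$$I_j=\int_{\mathbb S^n}(1-y_1^2)(\mathsf c+\mathsf sy_1)^{-j}\,dy .$$
Then $I_0=\frac n{n+1}$ and $\int|\nabla U|^2=a^2\mathsf s^2I_2$.

*The term $E_H^2[U]$.* For $k=(H^2)^\circ$, the function $\operatorname{div}\operatorname{div}k$ is constant with mean zero, so it vanishes. The identity $E_k^1[U]=0$ then reads $\int k(\nabla U,\nabla U)=0$. Using $\int|\nabla U|^2+S\int U^2=S$, we get
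$$E_H^2[U]=\frac12\int|H\nabla U|^2-\beta\int U^2=\frac{n-1}{2n^2}\int|\nabla U|^2-\beta\int U^2=\frac{a^2\mathsf s^2}nI_2-\beta .$$

*The minimization in $v$.* Let $q(x)=W(\xi,x,\xi,x)=H(\xi)(x',x')$. This is a harmonic quadratic polynomial in $x'$. Write $v=U\,w(y)$. Then
$$Q_U(v)=\int|\nabla w|^2-n(w-\bar w)^2,$$
$$E^1_H(U,v)=\int v\,\langle H,\nabla^2U\rangle=S\mathsf s^2\int v\rho^{-a-2}q\,dx=\int w\,Z'(y_1)\,q(y)\,dy,$$
where $Z(y_1)=-S\mathsf s\big((\mathsf c+\mathsf sy_1)^{-1}-I_1/I_0\big)$.

The constant in $Z$ is chosen so that $\int_{-1}^1(1-y_1^2)^{n/2}Z\,dy_1=0$. Hence there is a smooth $V$ on $[-1,1]$ with
$$\big((1-y_1^2)^{n/2+1}V\big)'=-(1-y_1^2)^{n/2}Z.$$
Using $\Delta q=-2(n+1)q$ and $\nabla y_1\cdot\nabla q=-2y_1q$, we find
$$(-\Delta-n)(Vq)=-\big((1-y_1^2)V'-(n+2)y_1V\big)'q=Z'q .$$
So the minimum of $Q_U(v)+2E_H^1(U,v)$ is attained at $w=-Vq$ and equals $-\int VZ'q^2$.

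The mean of $q^2$ on a level set of $y_1$ is $\frac{2|H|^2}{n(n+2)}(1-y_1^2)^2$. The density of $y_1$ is proportional to $(1-y_1^2)^{n/2-1}$. One integration by parts gives
$$\int VZ'q^2=\frac{2(n-1)}{n^2(n+2)}\int_{\mathbb S^n}(1-y_1^2)Z^2=\frac{2(n-1)}{n^2(n+2)}S^2\mathsf s^2\Big(I_2-\frac{I_1^2}{I_0}\Big).$$
Since $S=an/2$, we obtain
$$\beta(1-F)=a^2\mathsf s^2\Big[\frac{I_2}n-\frac{n-1}{2(n+2)}\Big(I_2-\frac{I_1^2}{I_0}\Big)\Big].\tag{9}$$

*The case $n=3$.* Here $\beta=\frac16$. Let $z=\tanh^2(t/2)$, so that $\mathsf s^2=4z/(1-z)^2$. Let $P_j$ be the Chebyshev polynomials of the second kind, which are orthonormal on $\mathbb S^3$. Then
$$(\mathsf c+\mathsf sy_1)^{-1}=(1-z)\sum_{j\ge0}(-\sqrt z)^jP_j(y_1).$$
From $1-y_1^2=\frac14(3-P_2)$ and $2y_1P_j=P_{j-1}+P_{j+1}$ we get
$$I_1=\tfrac14(1-z)(3-z),\qquad I_2=\tfrac34(1-z)^2.$$
So (9) gives
$$F=(1-z)\Big(1-\frac z2+\frac{z^2}{10}\Big)\le(1-z)\Big(1-\frac{2z}5\Big).$$
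On the other hand, $\Phi=(1-z)^{1/2}\varphi(z)$, where
$$\varphi(z)=\int_{\mathbb S^3}|x-\sqrt z\,\xi|^{-1}\,dx={}_2F_1(\tfrac12,-\tfrac12;2;z).$$
All nonconstant Taylor coefficients of $\varphi$ are negative, and $\varphi(1)=\frac8{3\pi}>\frac56$. Thus $\varphi\ge1-z/6$, and $\Phi^2\ge(1-z)(1-z/3)$. Hence $\Phi^2-F\ge z(1-z)/15$, which implies (8).

*The case $n=4$.* Here $\beta=\frac5{16}$, and (9) reads $F=1-\mathsf s^2I_1^2$. Divide the identity
$$\mathsf s^2(1-y_1^2)=-1+2\mathsf c(\mathsf c+\mathsf sy_1)-(\mathsf c+\mathsf sy_1)^2$$
by $\mathsf c+\mathsf sy_1$ and integrate. This gives $\mathsf s^2I_1=\mathsf c-\Phi$. Also $\mathsf c\Phi=\int(1-x_1\tanh t)^{-1}\ge1+\frac15\tanh^2t$. Therefore
$$\Phi^2-F=\frac{(\mathsf c\Phi-1)^2}{\mathsf s^2}\ge\frac{\tanh^2t}{25\cosh^2t},$$
which implies (8). ∎

The margin in (8) vanishes as $t\to\infty$ and as $t\to0$. The next two lemmas control the errors relative to this margin.

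### 6.3 Concentrated functions

**Lemma 7.** There is $\tau\in(0,1)$ such that the following holds for all small $\delta\ne0$. If $\|g-g_\delta\|_{C^2}\le\delta^2$, $u\ge0$ and $0<\bar u\le\tau\|u\|_{L^p(g_0)}$, then
$$D(g,u)>-(1-\tfrac{c_0}2)\beta\delta^2\bar u^2.$$

*Proof.* Otherwise there is a sequence of counterexamples with $\delta\to0$, $\|u\|_p=1$ and $\bar u\to0$. We omit the index. Since $D(g,u)\le0$, we have $D(g_0,u)\to0$. So $\|u-U_{x_0,t_0}\|\to0$ for some points $x_0$ and some $t_0\to\infty$.

Choose a diffeomorphism $\Psi$ fixing $x_0$ such that $\Psi^*g-g_0$ vanishes to second order at $x_0$. Explicitly, in $g_0$-normal coordinates take
$$\Psi(\zeta)=A\zeta-\tfrac12\Gamma(A\zeta,A\zeta)$$
near $0$, and glue it to the identity with a fixed cutoff. Here $A=g(0)^{-1/2}$, and $\Gamma$ denotes the Christoffel symbols of $g$ at $0$.

The map $\Psi$ depends smoothly on the 1-jet of $g$. So $\Psi=\mathrm{id}+\delta\mathcal X+O(\delta^2)$ in $C^3$, with $\mathcal X$ determined by $H$ and $x_0$ and uniformly smooth. Therefore $\Psi^*g=\Lambda^{p-2}g_0e^k$, where $\Lambda=1+O(\delta)$ and
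$$k=\delta k_0+O_{C^2}(\delta^2),\qquad k_0=H+(\mathcal L_{\mathcal X}g_0)^\circ .$$
Both $k$ and $k_0$ are trace-free and vanish to second order at $x_0$.

Let $w=\Lambda\,(u\circ\Psi)$. Then $D(g_0e^k,w)=D(g,u)$, and $\bar w=(1+o(1))\bar u$ because $u\ge0$. Since $\Psi$ fixes $x_0$ and is $(1+o(1))$-bi-Lipschitz, we also have $\|w-U_{x_0,t_0}\|_p\to0$. Write $w=\alpha(U+v)$ as in (5), with $U=U_{\xi,t}$. Then $t\to\infty$ and $\operatorname{dist}(\xi,x_0)=o(e^{-t})$.

Apply Lemma 4 with $r_0=\pi$, so that $\omega\asymp\Phi(t)$. It applies to $k$ and $\delta k_0$ with $\theta=C|\delta|$, and to $k-\delta k_0$ with $\theta=C\delta^2$. By (5) and polarization of $E^2_k$ in $k$,
$$\alpha^{-2}D(g,u)=\mathcal H_U(\delta k_0,v)+o(\delta^2\Phi^2+\|v\|^2),$$
$$\mathcal H_U(\delta k_0,v)\ge c\|v\|^2-C\delta^2\Phi^2 .$$
As $D(g,u)\le0$, this forces $\|v\|\le C|\delta|\Phi$. In particular, $\bar u=(1+o(1))\Phi$. Now (6), Lemma 6 and $\Phi\to0$ give
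$$D(g,u)\ge-(1-c_0+o(1))\beta\delta^2\bar u^2,$$
a contradiction. ∎

### 6.4 Non-concentrated functions

Write $E_\delta=E_{g_\delta}$ and $\varepsilon=c_0\tau^2/2$.

**Lemma 8.** For all small $\delta\neq0$ and all $u\ge0$ with $\bar u\ge\tau\|u\|_p$,
$$E_\delta[u]-Y_\delta\|u\|_p^2\ge(1+\varepsilon)(1-Y_\delta/S)\,E_\delta[u-\bar u].\tag{10}$$

*Proof.* Let $J_\delta(u)$ be the left side of (10) multiplied by $S/Y_\delta$. By (7),
$$J_\delta(u)=D(g_0,u)+\delta B_1[u]+\delta^2B_2[u]+O(|\delta|^3\|\nabla u\|_2^2),$$
where $B_1$ and $B_2$ are bounded quadratic forms in $\nabla u$ alone. We also have
$$J_\delta(u)=\frac S{Y_\delta}\big(D(g_\delta,u)+(S-Y_\delta)\|u\|_p^2\big).$$
Insert $u=U+\delta w$ in both expressions, with $U$ and $w$ fixed, and compare powers of $\delta$. This gives $B_1[U]=0$ and
$$Q_U(w)+2B_1(U,w)+B_2[U]=\mathcal H_U(H,w)+\beta.$$
Put $\nu^2=1-\Phi^2$. By Lemma 6, for every $v$,
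$$N(v):=Q_U(v)+2\delta B_1(U,v)+\delta^2B_2[U]\ge\beta\delta^2\nu^2(1+c_0\Phi^2).\tag{11}$$

Suppose (10) fails along a sequence with $\delta\to0$ and $\|u\|_p=1$. Then $D(g_0,u)\to0$. After scaling, $u=U+v$ as in (5), and $\Phi\ge\tau-o(1)$. Since $\|\nabla U\|_2^2\le\|U-\bar U\|^2=S\nu^2$,
$$J_\delta(u)=N(v)+o(\delta^2\nu^2+\|v\|^2),\qquad N(v)\ge c\|v\|^2-C\delta^2\nu^2 .$$
The right side of (10), multiplied by $S/Y_\delta$, equals
$$(1+\varepsilon)\beta\delta^2\nu^2+o(\delta^2\nu^2+\|v\|^2).$$
So the failure of (10) forces $\|v\|\le C|\delta|\nu$. Here $\nu\ne0$, because constants satisfy (10). Then (11) gives $c_0\tau^2\le\varepsilon+o(1)$, a contradiction. ∎

### 6.5 Conclusion

Fix a small $\delta\ne0$ such that Lemmas 7 and 8 apply and $S-Y_\delta>(1-\frac{c_0}2)\beta\delta^2$. We have the identity
$$E_\delta[u]-Y_\delta\|u\|_p^2-\Big(1-\frac{Y_\delta}S\Big)E_\delta[u-\bar u]=\frac{Y_\delta}S\Big[D(g_\delta,u)+(S-Y_\delta)\bar u^2\Big].\tag{12}$$
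By the two lemmas, (12) is strictly positive for every nonconstant $u\ge0$. Hence $Y(g_\delta)=Y_\delta$, the minimizers are the constants, and $\mathcal S_2>c^{\rm bub}$ on all admissible functions. Lemmas 8 and 2(b) also give $\ell(g_\delta)>c^{\rm bub}(g_\delta)$.

We claim that $\mathcal S_2>c^{\rm bub}$ for all metrics near $g_\delta$. Otherwise there are $g_j\to g_\delta$ and normalized admissible $u_j$ with $\mathcal S_{2,g_j}(u_j)\le c^{\rm bub}(g_j)$. By the algebra in (12), this means
$$D(g_j,u_j)+(S-Y(g_j))\,\mathsf m_{g_j}(u_j)\le0.\tag{13}$$
By (K), $\mathsf m_{g_j}(u_j)=(1+o(1))\bar u_j^2$. The sequence is bounded, so we may assume $u_j\rightharpoonup u$.

If $u=0$, then (13) contradicts Lemma 7.

If $u\ne0$, then (3) and (13) give
$$\big[D(g_\delta,u)+(S-Y_\delta)\bar u^2\big]+\big[X-ST\big]+S\big[\|u\|_p^2+T-1\big]\le0 .$$
Each bracket is nonnegative, so all three vanish. Thus $u$ is constant and $T=X=0$. By (K), $d_{g_j}(u_j)\to0$. Lemma 2(a) now gives $\liminf\mathcal S_{2,g_j}(u_j)\ge\ell(g_\delta)>c^{\rm bub}(g_\delta)$, again a contradiction.

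So near $g_\delta$ we have $\mathcal S_\gamma\ge\mathcal S_2>c^{\rm bub}\ge c_\gamma$ for all $\gamma\ge2$. Hence $c_\gamma=c^{\rm bub}$ and it is not attained. Take the union of these neighbourhoods over small $\delta\neq0$.

Finally, the Berger sphere has scalar curvature $8-2\varsigma^2$ and volume $\varsigma|\mathbb S^3|$. Its minimizers are the constants, so $Y/Y_\circ=\frac13\varsigma^{2/3}(4-\varsigma^2)$. ∎

## 7. Proof of Theorem D

Let $n\ge4$, and let $g_\delta$ be a curve as in (7) on $\mathbb S^{n-1}$. For small $\delta\ne0$ it has the round volume but smaller scalar curvature, so it does not have constant curvature. Therefore
$$M_\delta=\mathbb S^1\big(1/\sqrt{n-2}\big)\times(\mathbb S^{n-1},g_\delta)$$
is not LCF.

All $M_\delta$ have the same volume measure, which we normalize to have mass one. Let $E_\delta$ be the energy of $M_\delta$, let $\|\cdot\|^2=E_0$, and put $y_\delta=\kappa R_{M_\delta}$. Then $y_\delta<y_0=(n-2)^2/4$ for small $\delta\neq0$. The first eigenvalue of $M_\delta$ is $n-2$, and its eigenspace $V$ is spanned by the first sine and cosine on the circle. Put
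$$\ell_\delta=1-\frac{(p-1)y_\delta}{n-2+y_\delta},\qquad G_\delta(u)=\frac1{y_\delta}\Big(E_\delta[u]-y_\delta\|u\|_p^2-\ell_\delta E_\delta[u-\bar u]\Big).$$
Then $\ell_0=0$, and $\ell_\delta>0$ for small $\delta\neq0$. Frank's quartic stability theorem on $M_0$ [F] states that
$$G_0(u)\ge c\,\|u-\bar u\|^4/\|u\|^2\qquad\text{for all }u\ne0.\tag{14}$$

Write $u=\bar u+\phi+w$, with $\phi\in V$ and $w$ orthogonal in $L^2$ to $\mathbb R\oplus V$. Then
$$G_\delta(u)=\bar u^2+(p-1)\int\phi^2+\frac{p-1}{n-2+y_\delta}E_\delta[w]-\|u\|_p^2 .$$
Only the term in $w$ depends on $\delta$. Hence $|G_\delta(u)-G_0(u)|\le C|\delta|\,\|w\|^2$.

We claim that $\|w\|^2\le CG_0(u)$. By (14) and homogeneity, it suffices to treat $\bar u=1$ with $\|\phi+w\|$ small. The functional $G_0$ is $C^2$ near $1$, and
$$\tfrac12G_0''(1)[w,w]=y_0^{-1}\int\big(|\nabla w|^2-(n-2)w^2\big)\ge c\|w\|^2.$$
Moreover $G_0(1+\phi)\ge0$, and by orthogonality
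$$G_0'(1+\phi)w=-2\|1+\phi\|_p^{2-p}\int(1+\phi)^{p-1}w=O(\|\phi\|^2\|w\|).$$
Taylor's formula gives $G_0(u)\ge c\|w\|^2-C\|\phi\|^4$. By (14), $\|\phi\|^4\le CG_0(u)$, and the claim follows.

Consequently $G_\delta\ge\frac12G_0>0$ on nonconstant functions when $\delta$ is small. For small $\delta\ne0$, the Yamabe minimizers of $M_\delta$ are therefore the constants, and $\mathcal S_2>\ell_\delta$ on all admissible functions. By Lemma 2(b), $c_2=c_2^{\rm loc}=\ell_\delta$, and this value is not attained. As $\delta\to0$ we have $\ell_\delta\to0$, while $c^{\rm bub}(M_\delta)\to c^{\rm bub}(M_0)>0$. So $c_2<c^{\rm bub}$. ∎
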